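\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}[lemma]{Claim}

\title{Hamiltonian cycles in regular bipartite graphs:\\ the conjectures of H\"aggkvist and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"aggkvist conjectured in 1976 that every $2$-connected $k$-regular bipartite graph of order at most $6k$ is Hamiltonian. Li conjectured the same for $3$-connected graphs of order at most $8k$. We prove H\"aggkvist's conjecture for large $k$. We show that Li's conjecture is false for every $k\geq 6$, and that for large $k$ it becomes true when $8k$ is replaced by $8k-2$. More generally, for fixed $\alpha>0$ and large $k$, we characterize the Hamiltonian $k$-regular bipartite graphs of order at most $(10-\alpha)k$. The proof uses a partition into robust expanders, the Regularity Lemma and the Blow-up Lemma.
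\end{abstract}

\section{Introduction}

Graphs are finite and simple. The two classes of a bipartite graph $G$ are denoted by $A$ and $B$, and a vertex set is {\em balanced} if it has equally many vertices in each. A bipartite graph of order $n$ is {\em bipancyclic} if it has a cycle of every even length from $4$ to $n$. A graph is {\em $1$-tough} if deleting a non-empty vertex set $S$ never leaves more than $|S|$ components. A {\em linear forest} is a union of vertex-disjoint paths, each with at least one edge.

For regular graphs, Dirac's degree condition can be relaxed considerably if some connectivity is assumed. Jackson \cite{jackson} proved that $2$-connected $k$-regular graphs of order at most $3k$ are Hamiltonian. K\"uhn, Lo, Osthus and Staden settled the next case, conjectured by Bollob\'as and H\"aggkvist, for large graphs.

\begin{theorem}\cite{klos2}
For large $k$, every $3$-connected $k$-regular graph of order at most $4k$ is Hamiltonian.
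\end{theorem}

Both bounds have been conjectured to double for bipartite graphs. The first conjecture was made by H\"aggkvist in 1976 and the second by Li in 2013. Both are also recorded as open problems in \cite{gl,klos1}.

\begin{conjecture}\cite{haggkvist}\label{conjH}
Every $2$-connected $k$-regular bipartite graph of order at most $6k$ is Hamiltonian.
\end{conjecture}

\begin{conjecture}\cite{li}\label{conjL}
Every $3$-connected $k$-regular bipartite graph of order at most $8k$ is Hamiltonian.
\end{conjecture}

The best result that we know of towards either conjecture is due to Jackson and Li.

\begin{theorem}\cite{jl}
Every $2$-connected $k$-regular bipartite graph of order at most $6k-38$ is Hamiltonian.
\end{theorem}

Related results on dense regular bipartite graphs give asymptotic bounds on the circumference \cite{klos1} and partitions into few paths or cycles \cite{gl,lpy}. Shan \cite{shan} recently showed that large $4$-tough regular graphs of linear degree are Hamiltonian. This does not apply here, since bipartite graphs have toughness at most $1$.

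We show that in a range well beyond both conjectures there is only one obstruction. Let $v$ be a vertex of a bipartite graph. A {\em petal} at $v$ is a non-empty balanced set $C$, with $v\notin C$, such that each vertex of $C$ in the class not containing $v$ has all its neighbors in $C\cup\{v\}$. A {\em trefoil} consists of three pairwise disjoint petals at the same vertex.

\begin{theorem}\label{main}
For every $\alpha>0$ there is $k_0$ such that, if $k\geq k_0$ and $G$ is a connected $k$-regular bipartite graph of order $n\leq(10-\alpha)k$, then the following are equivalent:

(a) $G$ is bipancyclic;\quad (b) $G$ is Hamiltonian;\quad (c) $G$ is $1$-tough;\quad (d) $G$ has no trefoil.
\end{theorem}

From this we deduce Conjecture \ref{conjH} for large $k$, together with a corrected form of Conjecture \ref{conjL}. Our method gives nothing on Conjecture \ref{conjH} for small $k$.

\begin{theorem}\label{bounds}
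Let $k$ be sufficiently large and let $G$ be a $k$-regular bipartite graph of order $n$. If $G$ is connected and $n\leq 6k$, or if $G$ is $3$-connected and $n\leq 8k-2$, then $G$ is Hamiltonian, and in fact bipancyclic.
\end{theorem}

The bound $6k$ and the constant $10$ cannot be improved. Let $k\geq4$. From three disjoint copies of $K_{k,k}$ delete a matching of $k$ edges which meets every copy. Join one new vertex to its $k$ ends in $A$, and another to its $k$ ends in $B$. This is the standard non-Hamiltonian example of order $6k+2$. Now replace each new vertex by a copy of $K_{k,k-1}$ whose larger class is matched to the former neighbors of that vertex. The result has order $10k-2$, and deleting the two larger classes leaves $2k+1$ components. Yet it has no trefoil. Indeed, a trefoil at $v$ gives three neighbors of $v$, any two of which have only $v$ as a common neighbor (see the proof of Lemma \ref{trefoil}). In our graph, two of any three neighbors of a vertex lie in the same one of the five pieces, and so have at least $k-2$ common neighbors.

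The bound $8k-2$ cannot be improved either, so Conjecture \ref{conjL} fails. Our example is a relative of the highly connected non-Hamiltonian regular graphs of Jung and of Jackson, Li and Zhu, and of their bipartite versions (see \cite{klos1}).

\begin{theorem}\label{counter}
For every $k\geq6$ there is a $(\lfloor k/3\rfloor+1)$-connected $k$-regular bipartite graph of order $8k$ which is not Hamiltonian.
\end{theorem}

\section{The main tools}

The {\em density} of a pair of disjoint vertex sets is $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair is {\em $\epsilon$-regular} if $|d(X',Y')-d(X,Y)|<\epsilon$ for all $X'\subseteq X$, $Y'\subseteq Y$ with $|X'|>\epsilon|X|$, $|Y'|>\epsilon|Y|$. If such a pair has density more than $d$, then at most $\epsilon|X|$ vertices of $X$ have fewer than $(d-\epsilon)|Y|$ neighbors in $Y$. An $\epsilon$-regular pair is {\em $(\epsilon,\delta)$-super-regular} if each of its vertices is adjacent to more than a $\delta$-fraction of the other side.

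\begin{lemma}[Regularity Lemma, bipartite degree form; see \cite{ks}]\label{regular}
For every $\epsilon>0$ there is $M_0$ with the following property. Let $H$ be a bipartite graph with classes $X,Y$ of size $N\geq M_0$, and let $d\in[0,1]$. Then there are partitions $X=X_0\cup\dots\cup X_s$ and $Y=Y_0\cup\dots\cup Y_s$ and a spanning subgraph $H'$ such that\\
(1) $s\leq M_0$, $|X_0|=|Y_0|\leq\epsilon N$, and the other sets (the clusters) have a common size $L$;\\
(2) $deg_{H'}(v)>deg_H(v)-2(d+\epsilon)N$ for every vertex $v$;\\
(3) in $H'$, each pair $(X_i,Y_j)$ with $i,j\geq1$ is $\epsilon$-regular and has density $0$ or more than $d$.
\end{lemma}

\begin{lemma}[Blow-up Lemma \cite{kss}]\label{blowup}
For all $\delta,c,\Delta>0$ there are $\epsilon,\beta>0$ with the following property. Every subgraph of $K_{N,N}$ of maximum degree at most $\Delta$ embeds, class by class, into every $(\epsilon,\delta)$-super-regular pair with sides of size $N$. This remains true if at most $\beta N$ vertices are each restricted to a given set of at least $cN$ vertices of the appropriate side.
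\end{lemma}

We use it through the following one-path version of a lemma of He, Li and Sun \cite{hls}.

\begin{lemma}\label{pair}
Given $\delta>0$, let $\epsilon$ be small enough and $N$ large enough. Let $(X,Y)$ be $(\epsilon,\delta)$-super-regular with $|X|=|Y|=N$. For all $x\in X$, $y\in Y$ and even $\ell$ with $4\leq\ell\leq2N$, the pair contains an $x$--$y$ path with $\ell$ vertices.
\end{lemma}

\begin{proof}
The pair $(X-x,Y-y)$ is $(3\epsilon,\delta/2)$-super-regular. By Lemma \ref{blowup} it contains a path on $\ell-2$ vertices with one end in $N(x)$ and the other in $N(y)$.
\end{proof}

The next result is the bipartite case of the structure theorem of K\"uhn, Lo, Osthus and Staden \cite[Theorem 3.1]{klos1}, in the form given in \cite[Section 3]{lpy}.

\begin{lemma}[Robust partition]\label{structure}
For all $\beta,\tau>0$ and every non-decreasing $f:(0,1)\to(0,1)$ there is $n_0$ with the following property. Let $G$ be a $k$-regular bipartite graph of order $n\geq n_0$ with $k\geq\beta n$. Then there are $\rho,\nu$ with $1/n_0\leq\rho\leq\nu\leq\tau$, $\rho\leq f(\nu)$ and $1/n_0\leq f(\rho)$, and a partition $V_1,\dots,V_r$ of $V(G)$ with $r\leq n/(2k-2\rho n)$, such that for every $i$:\\
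(1) $\delta(G[V_i])\geq k/r$;\\
(2) all but at most $\rho n$ vertices of $V_i$ have at least $k-\rho n$ neighbors in $V_i$;\\
(3) if $S\subseteq A\cap V_i$ and $\tau\leq|S|/|A\cap V_i|\leq1-\tau$, then at least $|S|+\nu|V_i|$ vertices of $B\cap V_i$ have at least $\nu|V_i|$ neighbors in $S$.
\end{lemma}

It is convenient to measure everything in units of $k$. Let $H$ be a bipartite graph with ordered classes $X,Y$, each of size at most $5k$. We call $H$ a {\em $(\nu,\tau,\eta)$-expander} if $\delta(H)\geq\eta k$ and, for every $S\subseteq X$ with $\tau k\leq|S|\leq|X|-\tau k$, at least $|S|+\nu k$ vertices of $Y$ have at least $\nu k$ neighbors in $S$.

\begin{lemma}\label{stable}
Let $0<\nu\leq\tau\leq\eta/4$. Let $G$ be bipartite with $|A|,|B|\leq5k$, and let $H=G[V]$ be a $(\nu,\tau,\eta)$-expander with classes $X=A\cap V$ and $Y=B\cap V$.\\
(1) If $|V\triangle V'|\leq\nu k/4$ and $\delta(G[V'])\geq\eta'k$, then $G[V']$ is a $(\nu/2,2\tau,\eta')$-expander.\\
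(2) If $\bigl||X|-|Y|\bigr|\leq\nu k/4$ and $|Z|\leq\nu k/4$, then $H-Z$ is a $(\nu/2,2\tau,\eta/2)$-expander in which any two vertices are joined by a path with at most $60/\eta$ vertices.
\end{lemma}

\begin{proof}
(1) Given $S\subseteq A\cap V'$ with $2\tau k\leq|S|\leq|A\cap V'|-2\tau k$, apply the expansion of $H$ to $S\cap X$. We lose at most $\nu k/4$ vertices of $S$ and at most $\nu k/4$ vertices of $Y$.

(2) The first assertion follows from (1). Suppose that $H-Z$ splits into two non-empty sets with no edge between them. Each has at least $\eta k/2\geq2\tau k$ vertices in $X$, and so has at least $\nu k/2$ more vertices in $Y$ than in $X$. Then $|Y-Z|-|X-Z|\geq\nu k$, which is impossible. So $H-Z$ is connected. No vertex has more than three neighbors on a shortest path, so such a path has at most $3\cdot10k/(\eta k/2)$ vertices.
\end{proof}

\section{Overview of the proof}

We regard every edge of $G$ as directed from its {\em tail} in $A$ to its {\em head} in $B$. This is only for counting: paths and cycles of $G$ remain undirected. By regularity, as many edges enter a balanced set as leave it. A non-empty balanced set not containing $v\in A$ is a petal at $v$ exactly when all edges entering it have tail $v$.

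\begin{lemma}\label{trefoil}
Let $G$ be a connected $k$-regular bipartite graph of order $n$ with a trefoil. Then $G$ is not $1$-tough and $n\geq6k+2$. If $G$ is $3$-connected, then $n\geq8k$.
\end{lemma}

\begin{proof}
Let $C_1,C_2,C_3$ be the petals, say at $v\in A$. There are no edges between them. As $G$ is connected, some edge enters each $C_j$, so $v$ has a neighbor in each. If $|C_j\cap A|<k$, then $C_j\cap B$ has $k-1$ vertices, all adjacent to $v$, and $deg(v)\geq k+1$. Hence $|C_j|\geq2k$.

The set $T=V(G)-C_1-C_2-C_3$ is balanced and contains $v$, so $n\geq6k+2$. The vertices of $(T\cap A)-v$ have all their neighbors in $T\cap B$. Thus deleting $S=(T\cap B)\cup\{v\}$ leaves at least $|T\cap B|-1+3=|S|+1$ components. If $G$ is $3$-connected, then $|S|\geq3$. So $(T\cap A)-v$ is non-empty, and $|T\cap B|\geq k$.
\end{proof}

Lemma \ref{trefoil} gives (c)$\Rightarrow$(d) in Theorem \ref{main}, and shows that Theorem \ref{bounds} follows from Theorem \ref{main}. It also explains the counterexample.

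\begin{proof}[Proof of Theorem \ref{counter}]
Let $m=\lfloor k/3\rfloor$. Take four disjoint copies $C_1,C_2,C_3,T$ of $K_{k,k}$ and a vertex $v\in T\cap A$. Choose a matching $a_tb_t$ ($1\leq t\leq3m$, $a_t\in A$) with $m$ edges in each $C_j$, and distinct vertices $w_t\in T\cap B$. For every $t$, replace the edges $a_tb_t$, $vw_t$ by $a_tw_t$, $vb_t$. The new graph is $k$-regular and bipartite, and $C_1,C_2,C_3$ are petals at $v$.

Delete at most $m$ vertices. Since $k-m\geq3$, what remains of each of $C_1,C_2,C_3,T-v$ is connected. The edges $a_tw_t$ form three vertex-disjoint matchings of size $m$, joining $C_1,C_2,C_3$ to $T-v$. If each keeps an edge, then the remaining graph is connected, as $deg(v)>m$. Otherwise we have deleted one end of each edge of one matching, and nothing else. Then the other two matchings and all edges $vb_t$ survive, and again the remaining graph is connected. So the graph is $(m+1)$-connected, and by Lemma \ref{trefoil} it is not Hamiltonian.
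\end{proof}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, so only (d)$\Rightarrow$(a) is left. Let $G$ be as in Theorem \ref{main}, with no trefoil. Apply Lemma \ref{structure} with $\beta=1/10$ and with $\tau$ and $f$ small enough. Since $n\leq(10-\alpha)k$, we get $r\leq4$. Each part then has at least $k/2$ vertices, and at most $4\rho nk+\rho n^2\leq140\rho k^2$ edges join different parts. After multiplying $\rho,\nu,\tau$ by suitable absolute constants, we have
\begin{equation}\label{para}
1/k\ll\rho\ll\nu\leq\tau/4,\qquad \tau\ll\eta:=10^{-7},
\end{equation}
where $a\ll b$ means that $a$ is small enough in terms of $b$, and a partition $V_1^0,\dots,V_r^0$ with $r\leq4$ such that
\begin{equation}\label{parts}
\text{each $G[V_i^0]$ is a $(2\nu,\tfrac{\tau}{2},\tfrac14)$-expander, and at most $\rho k^2$ edges join different parts.}
\end{equation}

We follow the plan by which He, Li and Sun \cite{hls} proved Enomoto's conjecture for large graphs. First a few short paths are fixed, which link the dense pieces, possibly several times over, and correct all imbalances. Their ends are then joined inside super-regular pairs by paths whose lengths can still be chosen freely. This freedom is what gives bipancyclicity.

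Section 4 carries this out in one expander, which settles the {\em non-extremal case} $r=1$. Section 5 treats the {\em extremal cases}, in which $r\geq2$. The new work is there: we must find the short paths knowing only that $G$ is connected, regular and has no trefoil.

\section{Non-extremal case}

\begin{lemma}\label{paths}
Let $0<\nu\leq\tau\leq\eta/4\leq 1/4$. There is an even $\ell_0=\ell_0(\nu,\eta)$ such that the following holds when $k$ is large in terms of $\nu$ and $\eta$. Let $H$ be a $(\nu,\tau,\eta)$-expander with classes $X,Y$ of equal size $N$. For all $x\in X$, $y\in Y$ and even $\ell$ with $\ell_0\leq\ell\leq2N$, there is an $x$--$y$ path in $H$ with $\ell$ vertices. Moreover, $H$ is bipancyclic.
\end{lemma}

The case $\ell=2N$ is in \cite{klos1}, and related results on prescribed lengths in robustly expanding digraphs are in \cite{wwy}. We give a proof by the method of \cite[Section 4]{hls}.

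\subsection{Matching the clusters}

Choose $\epsilon\ll d\ll\nu$ and apply Lemma \ref{regular} to $H$. Write $i\sim j$ if $(X_i,Y_j)$ has positive density in $H'$. For $I\subseteq\{1,\dots,s\}$, let $N^+(I)$ be the set of $j$ such that $i\sim j$ for some $i\in I$, and call $|I|L$ the {\em weight} of $I$. A vertex is {\em friendly} to a cluster if it has at least $(d-\epsilon)L$ neighbors there in $H'$.

In passing to $H'$ and ignoring $X_0\cup Y_0$, a vertex loses at most $2(d+\epsilon)N+\epsilon N\leq25dk$ neighbors. So the clusters to which a given vertex is friendly have weight at least $\eta k-25dk-dN\geq\eta k/2$. In particular, the sets $\{j:i\sim j\}$ and $\{i:i\sim j\}$ always have weight at least $\eta k/2$. Applying the expansion of $H$ to $\bigcup_{i\in I}X_i$ gives
\begin{equation}\label{expand}
|N^+(I)|L\geq|I|L+\nu k/2\qquad\text{whenever }\tau k\leq|I|L\leq sL-\tau k.
\end{equation}
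Hall's condition $|N^+(I)|\geq|I|$ follows from (\ref{expand}) in this range, and from the bound $\eta k/2\geq\tau k$ outside it. So we may renumber the clusters so that $i\sim i$ for every $i$.

\subsection{Linking the pairs by short paths}

For $1\leq i\leq s$ choose $x_i\in X_i-x$ friendly to $Y_i$, and $y_i\in Y_i-y$ friendly to $X_i$. By repeated use of Lemma \ref{stable}(2), find disjoint paths $P_0,\dots,P_s$ in $H$, each with at most $60/\eta$ vertices, such that $P_0$ joins $x$ to $x_1$, $P_i$ joins $y_i$ to $x_{i+1}$ for $1\leq i<s$, and $P_s$ joins $y_s$ to $y$. Let $Z$ consist of their vertices other than the $x_i$ and $y_i$. Then $Z$ is balanced and $|Z|\leq60(M_0+1)/\eta$.

Choose a set $X_i'\subseteq X_i-Z$ of exactly $\lceil(1-2\epsilon)L\rceil$ vertices friendly to $Y_i$, including $x_i$. Choose $Y_i'\ni y_i$ in the same way. The set $W$ of vertices outside $Z$ and all these sets is balanced, with at most $3\epsilon N\leq15\epsilon k$ vertices in each class.

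\subsection{Placing the remaining vertices}

Split $W$ into pairs $(u,v)\in X\times Y$. A {\em chain} for $(u,v)$ is a sequence of distinct indices $i_1\sim i_2\sim\dots\sim i_t$ such that $u$ is friendly to $Y_{i_1}$ and $v$ is friendly to $X_{i_t}$.

\begin{claim}
We can choose a chain with $t\leq21/\nu$ for every pair so that no index lies in more than $\sqrt\epsilon L+1$ chains.
\end{claim}

\begin{proof}
Choose the chains one at a time. Let $O$ be the set of indices already used at least $\sqrt\epsilon L$ times. Then $|O|\sqrt\epsilon L\leq15\epsilon k\cdot21/\nu$, so $O$ has weight at most $\nu k/4$. For the next pair $(u,v)$, let $I_1$ be the set of $i\notin O$ such that $u$ is friendly to $Y_i$. Its weight is at least $\tau k$. Put $I_{h+1}=N^+(I_h)-O$. By (\ref{expand}), the weight increases by at least $\nu k/4$ in each step until it exceeds $sL-\tau k$. This happens for some $h\leq21/\nu$, and then $v$ is friendly to some $X_i$ with $i\in I_h$. Tracing back from $i$ and cutting out repetitions gives a chain avoiding $O$.
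\end{proof}

For each chain in turn, add $u$ to $X_{i_1}'$ and $v$ to $Y_{i_t}'$. For each $h<t$, also move from $X_{i_h}'$ to $X_{i_{h+1}}'$ a vertex of $X_{i_h}-x_{i_h}$ which is friendly to $Y_{i_{h+1}}$. More than $L/2$ such vertices are always available. The sets $X_{i_t}'$ and $Y_{i_t}'$ grow by one, and the other sizes do not change.

The final sets $X_i^*,Y_i^*$ partition $V(H)-Z$, and $|X_i^*|=|Y_i^*|$. Each differs from its cluster in at most $3\sqrt\epsilon L$ vertices. Every vertex of $X_i^*$ is friendly to $Y_i$, so it has more than $\frac d2|Y_i^*|$ neighbors in $Y_i^*$, and vice versa. A subset containing at least an $\epsilon^{1/4}$-fraction of $X_i^*$ or $Y_i^*$ has all but a $4\epsilon^{1/4}$-fraction of its vertices in the original cluster. Hence the density in $H'$ between two such subsets is within $9\epsilon^{1/4}$ of that of $(X_i,Y_i)$. It follows that $(X_i^*,Y_i^*)$ is $(20\epsilon^{1/4},d/2)$-super-regular in $H'$.

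\subsection{Choosing the lengths}

By Lemma \ref{pair}, the pair $(X_i^*,Y_i^*)$ contains an $x_i$--$y_i$ path with $\ell_i$ vertices for any even $\ell_i$ between $4$ and $2|X_i^*|$. Together with $P_0,\dots,P_s$, these give an $x$--$y$ path with $|Z|+\sum\ell_i$ vertices. This number takes every even value from $|Z|+4s$ to $2N$, so any even $\ell_0\geq60(M_0+1)/\eta+4M_0$ will do.

Taking $xy$ to be an edge gives cycles of all even lengths from $\ell_0$ to $2N$. The shorter ones lie in a copy of $K_{\ell_0,\ell_0}$, which exists by the K\H{o}v\'ari--S\'os--Tur\'an theorem since $e(H)\geq\eta N^2/5$. This proves Lemma \ref{paths}, and with it the case $r=1$.

\section{Extremal cases}

From now on $2\leq r\leq4$, and the constants are those of (\ref{para}).

\subsection{Adjusting the partition}

We move a few vertices so that any remaining imbalance can be corrected, with room to spare, by edges of one matching. Flow arguments were used to balance robust partitions in \cite{gl,lpy}. Here we round a transportation problem between boundedly many types of vertices.

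\begin{lemma}\label{balance}
There are a partition $V_1,\dots,V_r$ of $V(G)$, integers $g_{ij}\geq0$ with $g_{ij}g_{ji}=0$, and a matching $M$ in $G$ such that, with $A_i=A\cap V_i$ and $B_i=B\cap V_i$,\\
(a) each $G[V_i]$ is a $(\nu,\tau,\eta)$-expander;\\
(b) $|A_i|-|B_i|=\sum_j(g_{ij}-g_{ji})$ for all $i$, and $\sum_{i,j}g_{ij}\leq256\rho k$;\\
(c) $M$ has exactly $8g_{ij}$ edges from $A_i$ to $B_j$ for all $i,j$.
\end{lemma}

\begin{proof}
The {\em type} of a vertex is the set of those $i$ for which it has at least $2\eta k$ neighbors in $V_i^0$. By (\ref{parts}), it contains the index of the vertex's own part. Let $A_\sigma$ and $B_\sigma$ be the sets of vertices of type $\sigma$ in $A$ and in $B$. There are at most $225$ pairs $(\sigma,\pi)$ of types. Call a pair {\em remote} if $\sigma\cap\pi=\emptyset$, and let $J$ consist of the edges from $A_\sigma$ to $B_\pi$ over all remote pairs. Each end of an edge of $J$ lies in a part outside the type of the other end. Thus $\Delta(J)\leq6\eta k$ and $e(J)\leq\rho k^2$.

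The matrix $w(\sigma,\pi)=e(A_\sigma,B_\pi)/k$ has row sums $|A_\sigma|$ and column sums $|B_\pi|$. By the integrality theorem for flows, it is the expectation of a random integer matrix $z$ with the same row and column sums, in which each entry of $w$ is rounded up or down. An entry $w(\sigma,\pi)<1/256$ becomes non-zero with probability less than $1/256$. So in some outcome all such entries become zero. Fix this outcome. It satisfies
\begin{equation}\label{round}
z(\sigma,\pi)\leq256\,w(\sigma,\pi)\qquad\text{for all }\sigma,\pi.
\end{equation}

We choose a matching $M\subseteq J$ with $8z(\sigma,\pi)$ edges from $A_\sigma$ to $B_\pi$ for each remote pair. We do so greedily, taking the pairs in increasing order of $z$. While we treat a pair with value $z\geq1$, at most $1800z$ edges have been chosen. They meet at most $1800z\cdot12\eta k<zk/256$ edges of $J$, so by (\ref{round}) the choice can be continued. By (\ref{round}) and the bound on $\Delta(J)$, the matching covers at most $8\cdot256\cdot6\eta|A_\sigma|\leq|A_\sigma|/4$ vertices of $A_\sigma$. The same holds for $B_\pi$.

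Next we decide how many vertices of each type go to each new part. For each pair $(\sigma,\pi)$ which is not remote, pick $i\in\sigma\cap\pi$, and give $V_i$ exactly $z(\sigma,\pi)$ places for vertices of $A_\sigma$ and as many for vertices of $B_\pi$. Let $h(\sigma)\in\sigma$ be an index which has received the most places for $A_\sigma$. Give $V_{h(\sigma)}$ a further $z(\sigma,\pi)$ places for $A_\sigma$ for every remote pair $(\sigma,\pi)$. There are now $|A_\sigma|$ places for $A_\sigma$, and at least a quarter of them are in $V_{h(\sigma)}$. Fill them so that all vertices of $A_\sigma$ covered by $M$ go to $V_{h(\sigma)}$. Treat each $B_\pi$ in the same way, with an index $h'(\pi)\in\pi$.

Let $g_{ij}$ be the sum of $z(\sigma,\pi)$ over the remote pairs with $h(\sigma)=i$ and $h'(\pi)=j$. Then $g_{ii}=0$, (c) holds, and $\sum g_{ij}\leq256e(J)/k\leq256\rho k$. The other pairs contribute equally to $A_i$ and $B_i$, so (b) holds. To get $g_{ij}g_{ji}=0$, subtract $\min\{g_{ij},g_{ji}\}$ from both numbers and discard the surplus edges of $M$.

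Every vertex has gone to a part in its type. So a vertex which changed parts has at least $2\eta k$ neighbors outside its old part, and by (\ref{parts}) there are at most $\rho k/\eta$ such vertices. Hence $\delta(G[V_i])\geq2\eta k-\rho k/\eta\geq\eta k$, and (a) follows from Lemma \ref{stable}(1).
\end{proof}

From now on, the {\em parts} are $V_1,\dots,V_r$.

\subsection{Constructing the cycles from short paths}

Let $W$ be a union of parts. Let $F$ be a linear forest with vertices in $W$, whose edges join $A$ to $B$ but need not be edges of $G$. Put
$$\partial_iF=\sum_{v\in A_i}deg_F(v)-\sum_{v\in B_i}deg_F(v).$$
We call $F$ a {\em frame} on $W$ if

\smallskip\noindent
(F1) $\partial_iF=2(|A_i|-|B_i|)$ for every part $V_i\subseteq W$;

\noindent
(F2) the multigraph on the parts in $W$, in which each path of $F$ gives an edge or loop between the parts containing its ends, is connected.

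\smallskip\noindent
A {\em connector} is a frame on $V(G)$ which is a subgraph of $G$ with at most $\sqrt\rho k$ edges. This is a variant of the tours of \cite{klos1}. Our connectors will have at most eleven edges outside $M$, so the size bound will always hold.

\begin{lemma}\label{connector}
If $G$ has a connector, then $G$ is bipancyclic.
\end{lemma}

\begin{proof}
Let $F$ be a connector, and write $\mathrm{ex}(S)=|S\cap A|-|S\cap B|$. Let $E_i$ and $I_i$ be the sets of end vertices and of inner vertices of $F$ in $V_i$. Then (F1) says that
\begin{equation}\label{excess}
\mathrm{ex}(E_i)=2\,\mathrm{ex}(V_i-I_i).
\end{equation}
So $|E_i|$ is even, and the multigraph in (F2) has an Euler tour. As $r\geq2$, no $E_i$ is empty. The tour splits each $E_i$ into pairs, one for each visit to $V_i$. If we join all these pairs by disjoint paths in the sets $V_i-I_i$, then together with $F$ they form a single cycle.

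In each $V_i$, use Lemma \ref{stable}(2) to join all pairs but one, say $\{x,y\}$, by disjoint paths with at most $60/\eta$ vertices, each avoiding the other vertices of $F$. This is possible because $|\mathrm{ex}(V_i)|\leq256\rho k$ and we never have to avoid more than $(2+60/\eta)\sqrt\rho k<\nu k/4-1$ vertices. Delete these paths and $I_i$ from $V_i$.

A path $P$ with ends $u,v$ has $\mathrm{ex}(V(P))=\frac12\mathrm{ex}(\{u,v\})$. So by (\ref{excess}), the remaining set has excess $\frac12\mathrm{ex}(\{x,y\})$. If $x$ and $y$ are in the same class, extend $F$ from $y$ to a neighbor in the remaining set, delete $y$, and call this neighbor $y$. Now $x$ and $y$ lie in different classes of a balanced $(\nu/2,2\tau,\eta/2)$-expander $H_i$, which misses at most $\nu k/4$ vertices of $V_i$.

By Lemma \ref{paths}, we can join $x$ to $y$ in $H_i$ by a path with any even number of vertices from $\ell_0=\ell_0(\nu/2,\eta/2)$ to $|V(H_i)|$. This gives cycles of all even lengths between $\nu k+4\ell_0$ and $n$. The shorter even cycles are found in $H_1$, which is bipancyclic and has at least $\eta k\geq\nu k+4\ell_0$ vertices.
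\end{proof}

\subsection{Blocks and shortcuts}

Let $\Gamma$ be the graph on $\{1,\dots,r\}$ in which $ij$ is an edge if $g_{ij}+g_{ji}>0$. A {\em block} is the union of the parts in one component of $\Gamma$. By Lemma \ref{balance}(b), every block is balanced. Let $D$ be the digraph on the blocks with an arc $U\to U'$ whenever $U\neq U'$ and some edge goes from $U$ to $U'$. Since $G$ is connected, every non-empty proper union of blocks has both entering and leaving edges. So $D$ is strongly connected.

In the search for a connector we use Lemma \ref{balance}(a) only through $\delta(G[V_i])\geq\eta k$. We may therefore interchange $A$ and $B$, which reverses all edges and transposes $(g_{ij})$. This is what ``by symmetry'' means below.

\begin{claim}\label{cross}
Let $e$ enter and $e'$ leave a block $U$. There is a set $M_U\subseteq M$ of edges inside $U$, disjoint from $e$ and $e'$, such that $M_U\cup\{e,e'\}$ satisfies the equation in (F1) for all parts in $U$, and $M_U$ has an edge between any two parts of $U$ which are adjacent in $\Gamma$.
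\end{claim}

\begin{proof}
Taking $2g_{ij}$ edges from $A_i$ to $B_j$, for all parts $V_i,V_j\subseteq U$, would give the equations without $e$ and $e'$. Take a path in $\Gamma$ from the part containing the head of $e$ to the part containing the tail of $e'$. For each step from $i$ to $j$, use one more edge from $A_i$ to $B_j$ if $g_{ij}>0$, and one fewer edge from $A_j$ to $B_i$ otherwise. This cancels the contributions of $e$ and $e'$. When $g_{ij}>0$ we need between $1$ and $2g_{ij}+1$ edges, and at least $8g_{ij}-2$ are available.
\end{proof}

For a non-empty proper union $U$ of blocks, let $X(U)$ be the set of tails of the edges entering $U$, and $Y(U)$ the set of heads of the edges leaving $U$. A {\em shortcut} for $U$ is a new edge $xy$ with $x\in X(U)$ and $y\in Y(U)$.

\begin{claim}\label{shortcut}
Let $U_1,\dots,U_t$ be blocks, and let $W\neq\emptyset$ be the union of the other blocks. Suppose that some frame on $W$ consists of $t$ distinct shortcuts, one for each $U_j$, together with edges of $M$ and at most five other edges of $G$. Then $G$ has a connector.
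\end{claim}

\begin{proof}
For each $j$ in turn, replace the shortcut $xy$ for $U_j$ by an edge from $x$ to $U_j$ and an edge from $U_j$ to $y$, and add the set $M_{U_j}$ of Claim \ref{cross}. The degrees in $W$ do not change, so (F1) holds. One path is cut in two, with the new ends in $U_j$, and $M_{U_j}$ connects the parts of $U_j$. So (F2) holds too.
\end{proof}

\begin{claim}\label{twocut}
There are no disjoint unions of blocks $U,U'$ with $X(U)=X(U')=\{x\}$ and $Y(U)=Y(U')=\{y\}$.
\end{claim}

\begin{proof}
Otherwise $U$, $U'$ and $V(G)-U-U'-\{x,y\}$ would be three petals at $x$.
\end{proof}

By Lemma \ref{connector}, it remains to find a connector in each of the following cases.

\smallskip
{\bf Extremal Case 1}: $D$ has one vertex, or has a directed Hamiltonian cycle (possibly of length two).

{\bf Extremal Case 2}: Case 1 fails, and $D$ has no directed triangle.

{\bf Extremal Case 3}: Case 1 fails, and $D$ has a directed triangle.

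\subsection{Extremal case 1}

If there is only one block, take $2g_{ij}$ edges of $M$ from $A_i$ to $B_j$ for all $i,j$. Otherwise choose an edge of $G$ for each arc of the Hamiltonian cycle. These edges are disjoint, because each block contains one head and one tail. Add the sets $M_U$ of Claim \ref{cross}. Either way, the resulting matching is a connector.

\subsection{Extremal case 2}

All directed cycles of $D$ have length two. Hence $D$ arises from a tree on three or four vertices by replacing each edge with two opposite arcs. As $r\leq4$, there are three possibilities. In each we find a frame as in Claim \ref{shortcut}.

\medskip\noindent
{\em Sub-case 1:} the tree is a star whose center $W$ is a single part.

Every linear forest in $W$ whose edges join $A$ to $B$ is a frame on $W$. So we only need distinct shortcuts for the leaves which form a linear forest. For two leaves, they exist by Claim \ref{twocut}.

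Let there be three leaves $U_1,U_2,U_3$. They do not form a trefoil, so we can choose shortcuts $x_jy_j$ such that the $x_j$ are not all equal and the $y_j$ are not all equal. These are as required unless two coincide, say $x_1=x_2$ and $y_1=y_2$. In that event, by Claim \ref{twocut} and symmetry, we may assume that $X(U_1)$ has another vertex, and we replace $x_1$ by it. Now $x_1\neq x_2$ and $y_3\neq y_1=y_2$. So the three shortcuts are distinct and form a linear forest.

\medskip\noindent
{\em Sub-case 2:} the tree is a star with two leaves $U,U'$, whose center $W$ consists of two parts.

Say $W=V_1\cup V_2$ and $t:=g_{12}=|A_1|-|B_1|\geq1$. Since $W$ is balanced, it suffices to check (F1) for $V_1$. Let $F$ consist of two distinct shortcuts, one for each leaf. Such an $F$ exists by Claim \ref{twocut}, and $|\partial_1F|\leq2$. Since $8t-4\geq2t+2$, we can add $2t-\partial_1F$ edges of $M$ from $A_1$ to $B_2$ which avoid $F$. Then (F1) holds. We have a frame unless $t=1$ and the two shortcuts both go from $A_1$ to $B_2$ and share a vertex.

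Assume that this happens for every choice of $F$. Then the shortcuts cannot be chosen disjoint, so by symmetry $X(U)=X(U')=\{x\}$. By Claim \ref{twocut}, the set $Y(U)\cup Y(U')$ has at least two vertices, so each of its vertices lies in some choice of $F$. Hence $x\in A_1$ and $Y(U)\cup Y(U')\subseteq B_2$.

The sets $U$ and $U'$ are petals at $x$, so the balanced set $V_1-x$ is not. Thus some edge $f$ enters $V_1-x$ with a tail other than $x$, and this tail must be in $A_2$. Now $F$, $f$ and one edge of $M$ from $A_1$ to $B_2$ avoiding $F$ form a frame on $W$.

\medskip\noindent
{\em Sub-case 3:} the tree is a path $U_1U_2U_3U_4$.

All blocks are single parts. Let $E$ be the set of edges from $U_2$ to $U_3$, and $E'$ the set of edges from $U_3$ to $U_2$. Since $U_1\cup U_2$ is balanced, $|E|=|E'|$. Call $(e,e')\in E\times E'$ {\em left-bad} if $U_1$ has only one shortcut and this joins the ends of $e$ and $e'$ in $U_2$. Define {\em right-bad} likewise, using $U_4$ and $U_3$.

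Suppose that $(e,e')$ is neither. The edges $e,e'$ are disjoint, and we can choose shortcuts for $U_1$ and $U_4$ each of which meets at most one of them. The four edges form a linear forest satisfying (F1), in which the path through $e$ has one end in $U_2$ and the other in $U_3$. This is a frame on $U_2\cup U_3$.

Now suppose that every pair is left-bad or right-bad. By Claim \ref{twocut} for $U_1$ and $U_3\cup U_4$, some pair is not left-bad. Likewise some pair is not right-bad. So both kinds occur, and $U_1$ and $U_4$ have unique shortcuts $xy$ and $x'y'$. As some pair is not left-bad, we may assume by symmetry that some $e_1\in E$ does not have tail $x$. All pairs $(e_1,e')$ are then right-bad, so all edges of $E'$ have tail $x'$. As some pair is not right-bad, some $e_2\in E$ does not have head $y'$. All pairs $(e_2,e')$ are left-bad, so all edges of $E'$ have head $y$. Thus $|E|=|E'|=1$, and the only pair is neither left-bad nor right-bad, a contradiction.

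\subsection{Extremal case 3}

There are four blocks, each a single part. Let $U_1\to U_2\to U_3\to U_1$ be a directed triangle, and let $U_4$ be the remaining block.

\medskip\noindent
{\em Sub-case 1:} the triangle and its labels can be chosen so that $U_1\to U_4\to U_1$.

Take an edge for each arc of the triangle, and a shortcut for $U_4$ inside $U_1$. They form a frame on $U_1\cup U_2\cup U_3$ unless the shortcut joins the two ends of triangle edges in $U_1$. So by Claim \ref{shortcut} we may assume that all edges from $U_1$ to $U_2\cup U_4$ have the same tail $p$, and that all edges from $U_3\cup U_4$ to $U_1$ have the same head $q$.

Call $U_1-\{p,q\}$ and $U_4$ the {\em side sets}. Each is balanced, receives an edge from $p$ and sends an edge to $q$. Since $D$ is not Hamiltonian, it contains neither $U_4\to U_2$ nor $U_3\to U_4$. Hence
\begin{equation}\label{side}
\text{no edge goes between the side sets, from a side set to $U_2$, or from $U_3$ to a side set.}
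\end{equation}

By a {\em route} $p\to S_1\to\dots\to S_t\to q$ we mean a choice of one edge of $G$ for each arrow. Suppose that two routes together pass exactly once through each of $U_2$, $U_3$ and the two side sets. Their six edges form four disjoint paths, with $p$ and $q$ as the only inner vertices. These paths satisfy (F1) and link the four parts in a cycle, so they form a connector.

Suppose that a side set $S$ receives an edge from $U_2$, and that a side set $S'$ sends an edge to $U_3$. If $S\neq S'$, use the routes
$$p\to U_2\to S\to q,\qquad p\to S'\to U_3\to q.$$
If $S=S'$, use $p\to U_2\to S\to U_3\to q$ and the route through the other side set alone. So by symmetry (which interchanges $p$ with $q$, and $U_2$ with $U_3$) we may assume that no edge goes from $U_2$ to a side set.

By (\ref{side}), both side sets are now petals at $p$. Hence neither $U_2$ nor $U_2\cup U_3$ is a petal at $p$. By (\ref{side}) again, there is an edge $e$ from $U_3$ to $U_2$, and some side set $S$ sends an edge to $U_3$. Let $S'$ be the other side set. If there is an edge from $U_2$ to $q$, use the routes
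$$p\to S\to U_3\to U_2\to q,\qquad p\to S'\to q.$$

Otherwise every edge leaving $U_2\cup U_3$ goes from $U_3$ to $q$. At least two edges enter this balanced set, one from $p$ and one from $S$, so at least two leave it. Hence there is an edge $f$ from $U_3$ to $q$ whose tail is not the tail of $e$. Take the routes $p\to S\to U_3\to q$, ending with $f$, and $p\to S'\to q$. Add a shortcut for $U_2$ which joins the tail of $e$ to the head of an edge from $U_2$ to $U_3$. This shortcut lies in $U_3$ and avoids $f$. So we have a frame on $U_1\cup U_3\cup U_4$, and Claim \ref{shortcut} applies.

\medskip\noindent
{\em Sub-case 2:} no such choice is possible.

Label the triangle so that $U_2\to U_4$. The arc $U_4\to U_3$ would make $D$ Hamiltonian, and $U_4\to U_2$ would give Sub-case 1. So $U_4\to U_1$, and $U_1U_2U_4$ is also a directed triangle. Any arc between $U_3$ and $U_4$ would make $D$ Hamiltonian. An arc $U_1\to U_j$ or $U_j\to U_2$ with $j\in\{3,4\}$ would give Sub-case 1 for the other triangle. Therefore
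$$X(U_3)\cup X(U_4)\subseteq U_2,\qquad Y(U_3)\cup Y(U_4)\subseteq U_1,$$
and every edge entering $U_2$ comes from $U_1$. Let $E$ be the set of these edges. At least two edges leave $U_2$, so $|E|\geq2$.

Take distinct shortcuts for $U_3$ and $U_4$, which exist by Claim \ref{twocut}, and two edges of $E$. The shortcuts join $A\cap U_2$ to $B\cap U_1$, while the two edges join $A\cap U_1$ to $B\cap U_2$. So together they form a linear forest satisfying (F1). If the two shortcuts are disjoint, or the two edges of $E$ are disjoint, then it is a frame on $U_1\cup U_2$ and Claim \ref{shortcut} applies.

Suppose that neither can be arranged. Then all edges of $E$ have a common vertex $z$, and by symmetry $X(U_3)=X(U_4)=\{x\}$. Put
$$C=(U_2-x)\cup\{z\}\quad\text{if }z\in A,\qquad\qquad C=U_2-\{x,z\}\quad\text{if }z\in B.$$
In both cases $C$ is balanced, and every edge entering it has tail $x$. So $C$, $U_3$ and $U_4$ form a trefoil, a contradiction.

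\medskip
Thus $G$ always has a connector, and Theorem \ref{main} follows from Lemma \ref{connector}.\qed

\end{document}
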